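\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sU}{\mathcal U}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\hC}{\widehat C}
\newcommand{\Sd}{\overline{\Sigma}^{*}}
\newcommand{\OG}{\mathrm{OG}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

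\title[Duality for $\mQ$-Fano 3-folds]{Duality for $\mQ$-Fano 3-folds whose Sarkisov link ends with the blow-up of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Takagi's classification of prime $\mQ$-Fano 3-folds with only $1/2(1,1,1)$-singularities, there are 14 classes of genus at least 3 whose Sarkisov link ends with the blow-up of a curve. For 5 of them, Takagi realized the end of the link as a linear section of a dual variety. We extend this duality to every member of all 14 classes. In the 9 new classes, the linear section is a reducible curve made of the center of the blow-up, the flipped curves, and a curve attached to the target of the link. We show that the linear subspace determines the 3-fold, and in 12 classes we determine exactly which subspaces occur. As an application, we prove the global Torelli theorem for two classes, one of which consists of all such 3-folds of genus 5 with one singular point.
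\end{abstract}

\maketitle

2020 \textit{Mathematics subject classification}: 14J45, 14E30, 14H45, 14C34.

\section{\textbf{Introduction}}

\subsection{Background}

The ground field is $\mC$. Throughout, $X$ is a projective 3-fold whose singularities are $N\ge1$ points $P_1,\dots,P_N$ of type $1/2(1,1,1)$, and $-K_X$ is ample and generates the Weil divisors modulo numerical equivalence. Thus $X$ is a \textit{prime $\mQ$-Fano 3-fold}. Its \textit{genus} is $g=h^0(-K_X)-2$.

Mukai discovered that a smooth prime Fano 3-fold of genus 7 is a linear section of the spinor tenfold, and that the orthogonal section of the dual spinor tenfold is a canonical curve which governs the 3-fold (see \cite{Mu,IM}). Takagi \cite{T2,T3} found an analogue for 5 classes of singular $X$. In those classes the Sarkisov link contains no flip. This paper treats the whole table from which they are taken.

\subsection{Prime $\mQ$-Fano 3-fold and Sarkisov link}

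Let $Y\to X$ be the blow-up at $P_1$, with exceptional divisor $E_1$. For $g\geq 2$, Takagi \cite{T1} classified the resulting diagrams
\[
X\longleftarrow Y\dashrightarrow Y'\stackrel{f'}{\longrightarrow}X'.
\]
The pairs $(X,P_1)$ with $g\ge3$ for which $f'$ contracts a divisor to a curve $C$ form the 14 classes of \cite[Table 1]{T1}. They are listed in the first six columns below. The last column is part of our result.

\begin{center}\small
Table 1\\[3pt]
\begin{tabular}{|c|c|c|c|c|c|l|}
\hline
No.&$g$&$N$&$n$&$X'$&$g(C),\ \deg C$&components of $\hC$\\ \hline\hline
1.1&4&2&0&$\mP(1^3,2)$&$8,\ 7$&$[8;(7,7);14]$\\
1.2&4&3&0&$X_4$&$0,\ 3$&$[0;(3,1);4],\ [3;(4,6);10]$\\
1.3&4&3&1&$\mP(1^3,2)$&$3,\ 6$&$[3;(6,4);10],\ [0;(1,3);4]$\\ \hline
1.4&5&1&0&$\mP^3$&$9,\ 9$&$[9;9;16]$\\
1.5&5&2&0&$X_3$&$3,\ 6$&$[3;6;10],\ [1;3;6]$\\
1.6&5&2&1&$\mP^3$&$5,\ 8$&$[5;8;13],\ [0;1;3]$\\
1.7&5&3&1&$X_3$&$0,\ 5$&$[0;5;7],\ [1;3;6],\ [0;1;3]$\\
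1.8&5&3&2&$\mP^3$&$1,\ 7$&$[1;7;10],\ [0;1;3],\ [0;1;3]$\\ \hline
1.9&6&1&0&$B_3$&$0,\ 3$&\\
1.10&6&1&0&$Q^3$&$6,\ 9$&$[6;9;10]$\\
1.11&6&2&1&$Q^3$&$3,\ 8$&$[3;8;8],\ [0;1;2]$\\ \hline
1.12&7&1&0&$B_4$&$1,\ 5$&$[1;-;5],\ [2;-;7]$\\ \hline
1.13&8&1&0&$B_5$&$2,\ 7$&$[2;7;2]$\\
1.14&8&2&1&$B_5$&$0,\ 6$&$[0;6;1],\ [0;1;1]$\\ \hline
\end{tabular}
\end{center}

Here $Q^3$ is the smooth quadric, $B_d$ is a smooth del Pezzo 3-fold of degree $d$, and
\[
X_3=\{wx_0=f_3(x_0,\dots,x_3)\}\subset\mP(1^4,2),\qquad
X_4=\{w_1w_2=f_4(x_0,x_1,x_2)\}\subset\mP(1^3,2^2).
\]
We take the following facts from \cite{T1}. For the flips see also \cite[Thm.~4.2]{KM}.
\begin{itemize}
\item[(L1)] $Y\dashrightarrow Y'$ is a flop followed by the flips of $n$ curves in total. Each flipping curve $\gamma$ is a connected component of the flipping locus, has $-K\cdot\gamma=1/2$, and contains exactly one singular point. To flip it, one blows up that point, flops the strict transform of $\gamma$, which is a $(-1,-1)$-curve, and contracts the resulting $\mathbb F_1$ along its ruling. This lowers $(-K)^3$ by $1/2$.
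\item[(L2)] The singularities of $X'$ are $N-1-n$ points of type $1/2(1,1,1)$. The curve $C$ is smooth and avoids them, and $f'$ is the blow-up along $C$. Moreover $-K_{Y'}-E_1\sim f'^*\sO_{X'}(1)$, where $\sO_{X'}(1)$ is the ample generator of $\Cl X'\simeq\mathbb Z$. The degree of $C$ is measured by $\sO_{X'}(1)$.
\end{itemize}

Three of the targets $X'$ come with a smooth curve $\Gamma$. For $X_3$ it is the plane cubic $\{x_0=f_3=0\}\subset\mP^3$. For $X_4$ it is the plane quartic $\{f_4=0\}$. For $B_4$ it is the genus 2 double cover of the pencil of quadrics through $B_4$, branched at the singular members.

Let $Z\to X$ be the blow-up at all the $P_i$, with exceptional divisors $E_i$. We write $W\subset\mP^{g+1}$ for the anticanonical image of $Z$, and $J(X)$ for the principally polarized intermediate Jacobian of $Z$.

\subsection{Duality for the key varieties}

For $g=4,5,6,8$, Takagi's key variety is built from a vector bundle $\sE$ on a Fano 3-fold $S$. We write $\sE^*=\sA\oplus\sB$ as in Table 2. There $B_6\subset\mP^2\times\mP^2$ is the flag variety, and $\sU,\sQ$ are the universal bundles restricted from $\mathrm G(2,4)$ or $\mathrm G(2,5)$. The bundle $\sK$ is defined by the Euler or universal sequences
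\begin{equation}\label{eq:Euler}
0\to\sK\to M\otimes\sO_S\to\sA\to0,\qquad M=H^0(\sA).
\end{equation}

\begin{center}\small
Table 2\\[3pt]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$g$&$S$&$\sA$&$\sB$&$\sK$&$\rank\sE-1$\\ \hline\hline
4&$B_6$&$T_{\mP^7}(-1)|_S$&$\sO(1,0)\oplus\sO(0,1)$&$\sO(-1,-1)$&8\\
5&$\mP^3$&$T_{\mP^3}(-1)^{\oplus3}$&$\sO(1)$&$\sO(-1)^{\oplus3}$&9\\
6&$Q^3$&$\sU^*\oplus T_{\mP^4}(-1)|_S$&$\sO(1)$&$\sU\oplus\sO(-1)$&6\\
8&$B_5$&$\sU^*$&$\sO(1)$&$\sQ^*$&2\\ \hline
\end{tabular}
\end{center}

As in Kuznetsov's linear duality \cite[Sect.~8]{Ku}, let $\sE^\perp$ be the kernel of $H^0(\sE^*)\otimes\sO_S\to\sE^*$. The \textit{dual variety} $\Sd$ is the image of the natural morphism $\psi\colon\mP(\sE^\perp)\to\mP(H^0(\sE^*))$. A subspace $\Lambda\subset H^0(\sE^*)$ defines two schemes: $\mP(\sE^\perp)_\Lambda=\psi^{-1}(\mP(\Lambda))$, and the common zero scheme $\mP(\sE)_\Lambda$ of $\Lambda$ in $\mP(\sE)$.

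\begin{thm}[Takagi {\cite[Thm.~1.2]{T3}}]\label{thm:Takagi}
In No.~1.1, 1.4 and 1.10, the canonical model of $C$ is a linear section of $\Sd$. In No.~1.13, the canonical map of $C$ is the restriction of $\psi$ over a line. In No.~1.9, $X'$ is a linear section of a fixed cubic $11$-fold.
\end{thm}

For No.~1.1, the curve in \cite{T3} lies in $B_6$. Proposition \ref{prop:g4} identifies it with $C$.

\subsection{Main result}

In the other nine classes, $C$ has to be completed to a reducible curve. After this completion, eight of them need no new dual variety. The ninth, of genus 7, uses the pair of dual spinor tenfolds $\OG^\pm\subset\mP^{15}$. In Table 1, the symbol $[a;b;c]$ stands for a smooth component of genus $a$ and (bi)degree $b$ in $S$, on which $\omega_{\hC}$ has degree $c$.

\begin{thm}\label{thm:main}
Let $(X,P_1)$ be any member of a class in Table 1 other than No.~1.9. There are a reduced locally complete intersection curve $\hC$ and a linear subspace $\Lambda$ with the following properties.

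\smallskip\noindent
$(1)$ The components of $\hC$ are isomorphic to $C$, to the $n$ flipped curves, and to $\Gamma$ when it is defined. Their numerical data are as in Table 1, and $J(X)$ is the product of their Jacobians.

\smallskip\noindent
$(2)$ If $g=4,5,6$, the canonical map of $\hC$ is an isomorphism onto the scheme $\Sd\cap\mP(\Lambda)$. If $g=8$, it is finite of degree $2$ and is the restriction of $\psi$ over the line $\mP(\Lambda)$. In these cases $\hC\simeq\mP(\sE^\perp)_\Lambda$ is embedded in $S$, and $\mP(\sE)_\Lambda$ is the blow-up of $S$ along $\hC$, with tautological image $W$.

\smallskip\noindent
$(3)$ If $g=7$, then $\hC=\OG^-\cap\mP(\Lambda)$ is canonically embedded, and $W=\OG^+\cap\mP(\Lambda^\perp)$.

\smallskip\noindent
$(4)$ $\Lambda$ determines $X$ up to isomorphism.
\end{thm}

Together with the last assertion of Theorem \ref{thm:Takagi}, this gives the duality for all 14 classes.

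Next we determine the subspaces which occur. Fix a class other than No.~1.9 and 1.12. Write $\sO(H_i)$ for the summands of $\sB$, where $i=1,2$ if $g=4$ and $i=1$ otherwise. We call a subspace $\Lambda\subset H^0(\sE^*)$ of dimension $\rank\sE-1$ \textit{admissible} for the class if
\begin{itemize}
\item[(A1)] $\mP(\sE^\perp)_\Lambda$ is a reduced curve with smooth components as in Table 1, where $c$ is read as the degree of $\psi^*\sO(1)$;
\item[(A2)] the determinant of each map $\Lambda\otimes\sO_S\to\sE^*/\sO(H_i)$ defines an integral surface $T_i\subset S$, which is smooth at the generic points of the image of that curve.
\end{itemize}
Condition (A2) is automatic for a smooth curve (Remark \ref{rem:smooth}). A \textit{marking} of $X$ is the choice of $P_1$ and, if $g=4$, of a point $P_2$ which remains a singular point on $X'$. Let $\mathbf G$ be the group of automorphisms of the pair $(S,\sE)$ which act trivially on $\Pic S$.

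\begin{thm}\label{thm:bij}
In each of the $12$ classes other than No.~1.9 and 1.12, the assignment $X\mapsto\Lambda$ is a bijection from the isomorphism classes of marked $3$-folds to the $\mathbf G$-orbits of admissible subspaces.
\end{thm}

For smooth curves, the existence of a 3-fold with given $\Lambda$ is in \cite[Thm.~8.1]{T3}. We do not prove a bijection for No.~1.9 and 1.12, and we do not treat links which end with a fibration.

\subsection{Torelli theorem}

Takagi \cite[Aim 1.2]{T4} proposed to find Fano 3-folds which can be recovered from data on a curve. In two classes the curve alone suffices.

\begin{thm}\label{thm:Torelli}
Two $3$-folds of No.~1.1, or two $3$-folds of No.~1.4, are isomorphic if and only if their principally polarized intermediate Jacobians are isomorphic.
\end{thm}

The idea of studying $X$ through a Gorenstein model $W$ containing planes is due to Takagi, who combined it with Mukai's theory (see \cite[Sect.~5.1]{ABR}). Accordingly, the new content of Theorem \ref{thm:main} (3) is the description of the dual curve. We prove the properties of $W$ that we need directly from the link.

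\medskip\noindent\textbf{Notation and Conventions.}
Projective spaces and bundles parametrize lines. A divisor keeps its name under maps which are isomorphic in codimension one. A sheaf is \textit{acyclic} if all its cohomology vanishes. We often use that a flop of a smooth 3-fold is smooth \cite{Ko}.

\section{\textbf{Duality related with anticanonical models}}

\subsection{The anticanonical model}

Let $\ell_1,\dots,\ell_n\subset Y'$ be the flipped curves. Let $Z'$ be the blow-up of $Y'$ along them and at its singular points. We set $H=-K-E_1$ on each of $Y,Y',Z,Z'$.

We recall the blow-up of $X'$ at its singular points. For $\mP(1^3,2)$ it is the $\mP^1$-bundle $\mP_{\mP^2}(\sO\oplus\sO(2))$. For $X_4$ it is the blow-up of this bundle along a copy of $\Gamma$ in a section. For $X_3$ it is the blow-up of $\mP^3$ along $\Gamma$, and the divisor over the singular point is the strict transform of the plane of $\Gamma$.

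\begin{prop}\label{prop:W}
The following assertions hold in every class of Table 1.

\smallskip\noindent
$(1)$ The $\ell_j$ are disjoint and $H\cdot\ell_j=1$. The 3-fold $Z'$ is obtained from $Z$ by flops.

\smallskip\noindent
$(2)$ On $Z'$, the systems $|-K|$ and $|H|$ are free. The morphism $\eta$ defined by $|H|$ is induced by $|\sO_{X'}(1)|$. It maps $C$ and the $\ell_j$ birationally onto distinct curves, which differ from $\Gamma$ if $X'=X_3$ or $X_4$. Its fibers have dimension at most one.

\smallskip\noindent
$(3)$ $W$ is the anticanonical model of $Z$, and $Z\to W$ is small. No quadric of rank at most $4$ contains $W$.

\smallskip\noindent
$(4)$ The images $\Pi_i$ of the $E_i$ are the only planes in $W$, and $W$ determines $X$.
\end{prop}

\begin{proof}
(1). By (L2) and Table 1, $h^0(Y,H)=g-1$. Since $h^0(-K_Y)=g+2$, the restriction $H^0(-K_Y)\to H^0(E_1,\sO_{\mP^2}(1))$ is surjective. So the base locus of $|-K_Y|$ is disjoint from $E_1$. A $K$-trivial curve which meets $E_1$ is then disjoint from a general member of $|-K_Y|$, and in particular from the singular points. This applies to the flopping curves. By (L1), $E_1$ therefore avoids the singular points at every step of the link. The flipping curves $\gamma_j$ of the two-ray game are $E_1$-positive, so $m_j=E_1\cdot\gamma_j$ is a positive integer.

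The change of a triple intersection number $D_1D_2D_3$ under the flip of $\gamma_j$ is proportional to $\prod_k(D_k\cdot\gamma_j)$. By (L1) the factor is $-4$. Hence $(-K_{Y'})^2E_1=1-\sum m_j$. On the other hand, if $-K_{X'}=\sO(r)$, then (L2) gives
\[
(-K_{Y'})^2E_1=r^2(r-1)\,\sO_{X'}(1)^3-(2r-1)\deg C+2g(C)-2.
\]
This equals $1-n$ in every row of Table 1, so all $m_j=1$. All the $\gamma_j$ are then trivial on $-2K-E_1$. Thus they are flipped in a single step, and are disjoint. We have $H\cdot\ell_j=-2H\cdot\gamma_j=1$. The last assertion follows from (L1).

(2). The flops from $Z$ to $Z'$ are along $K$-trivial curves which meet $E_1$, so they take place away from the base locus of $|-K|$. Thus this base locus is still disjoint from $E_1$ on $Z'$.

Let $\widetilde\gamma_j$ be the strict transform of $\gamma_j$ in (L1). A ruling of the divisor over $\ell_j$ has the class of a line in the exceptional plane plus $\widetilde\gamma_j$, so its $H$-degree is $1-1=0$. Hence $H$ is pulled back from $X'$ near this divisor. The coordinates of weight one have no common zero on the smooth locus of $X'$, and they give orbifold coordinates at each singular point. So $|H|$ is free on $Z'$. Since $-K=H+E_1$, the system $|-K|$ is free too.

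The image of $E_1$ in $X'$ is the only member of $|\sO(r-1)|$ through $C$. Hence $C$ lies on no member of $|\sO(k)|$ with $k<r-1$. For $X_3$ it follows that $C\not\subset\{x_0=0\}$, so $C$ is mapped birationally. In No.~1.1, 1.2, 1.3, the plane curve $\eta(C)$ has degree at least $4,2,4$, and this degree divides $7,3,6$ respectively. So $C$ is again mapped birationally. The $\ell_j$ are mapped onto lines. The remaining assertions follow from the description of $Z'$ as an iterated blow-up.

(3). Only finitely many $K$-trivial curves of $Z'$ lie in $E_1$, since $(-K)^2E_1=1$. Any other one is contracted by $\eta$, since $-K=H+E_1$. By (2), outside finitely many fibers, the curves contracted by $\eta$ have anticanonical degree $1$ or $2$. So the anticanonical morphism is small.

Every member of $|-K_X|$ is a prime divisor. Hence there is no nontrivial relation $z_1z_2=z_3z_4$ among linear forms on $W$, which proves the assertion on quadrics. In particular $W$ is not a variety of minimal degree. So a general curve section of $Z$ is not hyperelliptic, and by Noether's theorem the anticanonical ring of $Z$ is generated in degree one.

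(4). Let $D\subset Z$ be the strict transform of another plane. Its image in $X$ is numerically $-aK_X$ with $a\ge1$. The pull-back of $-K_X$ is $L=-K_Z+\frac12\sum E_i$, so
\[
(-K_Z)\cdot L\cdot D=a(-K_X)^3\ge 2g-2+N/2.
\]
On a general hyperplane section of $W$, the divisors $D$ and $E_i$ cut distinct lines. So the left side is at most $1+N/2$, a contradiction. Finally,
$X=\Proj\bigoplus_m H^0\bigl(W,m(-2K_W+\sum\Pi_i)\bigr)$.
\end{proof}

\begin{rem}\label{rem:J}
Let $Z^\circ$ be the common open set of $Z$ and $Z'$. Its complement is a curve in both, so the third integral cohomology of both is the image of $H^3_c(Z^\circ)\to H^3(Z^\circ)$. Thus $J(X)=J(Z')$. Except in No.~1.9, it follows that $J(X)$ is $J(C)\times J(\Gamma)$ if $\Gamma$ is defined, and $J(C)$ otherwise. For $B_4$ we use $J(B_4)=J(\Gamma)$ \cite{Do}.
\end{rem}

\subsection{The curve $\hC$}

\begin{lem}\label{lem:curve}
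Let $\mu\colon V\to S$ be a birational morphism of smooth projective $3$-folds with fibers of dimension at most one. Assume that $|-K_V|$ is free and that $V$ has only finitely many $K$-trivial curves. Let $\hC\subset S$ be defined by the ideal $\sI=\mu_*\sO_V(-K_{V/S})$.

\smallskip\noindent
$(1)$ $\hC$ is a reduced locally complete intersection curve. Its components $B$ correspond bijectively to the exceptional divisors $D_B$ of $\mu$.

\smallskip\noindent
$(2)$ $\sI(-K_S)$ is globally generated and has the same cohomology as $\sO_V(-K_V)$.

\smallskip\noindent
$(3)$ Each component $B$ is smooth, and
\begin{equation}\label{eq:deg}
(-K_V)^2D_B=-K_S\cdot B-\deg\omega_{\hC}|_B.
\end{equation}
\end{lem}

\begin{proof}
Two general sections of $-K_V$ have no common zero on a given fiber. Near this fiber they give an exact sequence $0\to\omega_V\to\sO_V^{\oplus2}\to\omega_V^{-1}\to0$. The higher direct images of $\omega_V$ and $\sO_V$ vanish. So those of $\omega_V^{-1}$ vanish, and $\sI(-K_S)$ is locally generated by the two sections. This proves (2), and shows that $\hC$ is a locally complete intersection supported on the image of the exceptional locus.

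Over the generic point of a component, $\mu$ is a composite of point blow-ups of a regular surface. All its exceptional curves are $K$-negative, so it is a single blow-up. This proves (1).

The divisor $D_B$ maps birationally to $\Proj\Sym(\sI(-K_S)|_B)$, and $-K_V$ is the pull-back of the tautological class. The rank two bundle $\sI(-K_S)|_B$ has determinant $\omega_{\hC}^{-1}(-K_S)|_B$, which gives \eqref{eq:deg}.

To see that $B$ is smooth, take another exceptional divisor $D'$, if there is one. Since $-K_V$ is nef and big over $S$, we can run the $D'$-minimal model program over $S$. By the negativity lemma it must contract $D'$. Its $K$-trivial steps are flops. By \cite{Mo}, its first $K$-negative step blows $D'$ down to a smooth curve in a smooth 3-fold. This curve does not lie in a fiber over $S$. So $-K$ remains nef over $S$, with finitely many $K$-trivial curves in the fibers, and we can repeat the procedure. We end with a smooth 3-fold over $S$ whose only exceptional divisor is $D_B$. By \cite{Mo} again, $B$ is smooth.
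\end{proof}

\subsection{Linear sections of $\mP(\sE)$ and $\mP(\sE^\perp)$}

In each row of Table 2 we have
\begin{equation}\label{eq:van}
H^0(\sE)=H^1(\sE)=0,\qquad \Ext^1(\sA,\sB)=0.
\end{equation}
For the summands $T(-1)$ of $\sA$, this follows from the Euler sequence, the linear normality of $S$, and the surjectivity of the multiplication of $H^0(\sB)$ by linear forms. For the summands $\sU^*$, it follows from $H^0(\sU)=H^1(\sU)=H^1(\sU^*)=0$.

\begin{prop}\label{prop:dual}
Fix a row of Table 2. Let $\hC\subset S$ be a reduced locally complete intersection curve with ideal $\sI$ and with $\omega_{\hC}$ ample. Assume that there is an exact sequence
\[
0\to\sK\to\sO_S^{\oplus m}\oplus\sB\to\sI(-K_S)\to0
\]
in which $\sK\to\sO_S^{\oplus m}$ is generically surjective. Then there is an exact sequence
\begin{equation}\label{eq:univ}
0\to\Lambda\otimes\sO_S\to\sE^*\to\sI(-K_S)\to0 .
\end{equation}
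The scheme $\mP(\sE)_\Lambda$ is the blow-up of $S$ along $\hC$, and $\mP(\sE^\perp)_\Lambda\to\mP(\Lambda)$ is the canonical map of $\hC$. If $g\le6$, this map is an isomorphism onto $\Sd\cap\mP(\Lambda)$. The subspace $\Lambda$ in \eqref{eq:univ} is determined by $\hC$ up to automorphisms of $\sE$.
\end{prop}

\begin{proof}
By \eqref{eq:van}, the map $\sK\to\sO^{\oplus m}\oplus\sB$ extends to the bundle $M\otimes\sO$ of \eqref{eq:Euler}. We obtain an exact sequence
\[
0\to M\otimes\sO\to\sA\oplus\sO^{\oplus m}\oplus\sB\to\sI(-K_S)\to0 .
\]
The constant map $M\to\mC^m$ is surjective by assumption. Let $\Lambda$ be its kernel. Cancelling $\sO^{\oplus m}$ gives \eqref{eq:univ}. By construction, $\Lambda$ injects into $H^0(\sA)$.

By \eqref{eq:univ}, $\mP(\sE)_\Lambda=\Proj\Sym\sI(-K_S)$. This is the blow-up, since $\hC$ is a locally complete intersection. Dually, the cokernel of $\sE\to\Lambda^*\otimes\sO$ is the line bundle $\omega_{\hC}$ on $\hC$. Hence $\mP(\sE^\perp)_\Lambda=\Proj\Sym\omega_{\hC}=\hC$. By \eqref{eq:van}, the connecting map
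\[
\Lambda^*\to\Ext^1(\sI(-K_S),\sO_S)=H^0(\omega_{\hC})
\]
is bijective. So $\hC\to\mP(\Lambda)$ is the canonical map. It also follows that every sequence \eqref{eq:univ} is the universal extension of $\sI(-K_S)$ by a trivial bundle, which proves the uniqueness.

Let $g\le6$ and $0\ne\lambda\in\Lambda$. The fiber $\psi^{-1}([\lambda])$ is the zero scheme of $\lambda$, and the $\sA$-component of $\lambda$ is nonzero. A nonzero section of $T(-1)$ vanishes at most at one reduced point. A nonzero section of $\sU^*$ on $Q^3$ vanishes on a line, on which the $\sB$-component is a linear form. So the fiber is empty, a reduced point, or a line. A line is impossible since $\omega_{\hC}$ is ample. Therefore $\psi$ is a closed immersion over a neighborhood of $\mP(\Lambda)$, and $\hC\simeq\Sd\cap\mP(\Lambda)$ as schemes.
\end{proof}

\subsection{The kernel bundle}\label{subsec:kernel}

Assume that $g=5,6$ or $8$, and exclude No.~1.9. Then $\eta$ is a birational morphism onto $S=\mP^3,Q^3,B_5$ respectively, and $-K_S=\sO(\iota)$ with $\iota=4,3,2$. We apply Lemma \ref{lem:curve} to $\eta\colon Z'\to S$.

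The components of $\hC$ are $C$, the $n$ lines $\ell_j$, and $\Gamma$ if $X'=X_3$. So $\deg\hC=9,9,7$. From $\chi(\sI(\iota))=g+2$ and $h^0(\sO_S(\iota))=35,30,23$ we get $p_a(\hC)=9,6,2$. The divisor $D_{\ell_j}$ is one of the $E_i$, so \eqref{eq:deg} gives $\deg\omega_{\hC}|_{\ell_j}=\iota-1$. The divisor $H-D_\Gamma$ is also one of the $E_i$. So $(-K)^2D_\Gamma=7-1=6$, and $\deg\omega_{\hC}|_\Gamma=6$. The degree on $C$ follows by subtraction. This proves the data in Table 1, and shows that $\omega_{\hC}$ is ample.

We have $h^0(\sI(\iota-1))=h^0(Z',E_1)=1$, and hence $h^0(\sI(\iota-2))=0$. The resulting inclusion $\sO(1)\subset\sI(\iota)$ accounts for $g-1$ of the $g+2$ sections. Adding three more, we obtain
\begin{equation}\label{eq:F}
0\to\sF\to\sO^{\oplus3}\oplus\sO(1)\to\sI(\iota)\to0 .
\end{equation}
Here $\sF$ is an acyclic vector bundle of rank 3 with $c_1(\sF)=1-\iota$, and it injects into $\sO^{\oplus3}$. By Proposition \ref{prop:dual}, Theorem \ref{thm:main} (2) is reduced to the assertion $\sF\simeq\sK$.

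Two observations will be used for this. First, $H^2(\sI(k))=H^1(\sO_{\hC}(k))$ and $H^3(\sI(k))=0$ for $k\ge0$, and $\chi(\sI(\iota-1))=1$ in all three cases. Therefore
\begin{equation}\label{eq:F1}
H^1(\sO_{\hC}(\iota-1))=0\ \Longrightarrow\ \sF(-1)\text{ is acyclic.}
\end{equation}
Second, let $R$ be the union of the components other than $C$. There are line bundles $L_k$ on $C$ and exact sequences
\begin{equation}\label{eq:R}
0\to L_k\to\sO_{\hC}(k)\to\sO_R(k)\to0 .
\end{equation}

\section{\textbf{$\mQ$-Fano 3-fold of genus 4}}

\begin{prop}\label{prop:g4}
A marked $X$ of No.~1.1, 1.2 or 1.3 determines a complete intersection $\hC\subset B_6$ of divisors of types $(2,1)$ and $(1,2)$ for which Theorem \ref{thm:main} $(1)$ and $(2)$ hold.
\end{prop}

\begin{proof}
On $Z'$, the divisors $E_1$ and $E_2$ are disjoint and $|-K-E_1|$ is free. Hence $\Pi_1\cap\Pi_2=\emptyset$. Choose coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ with $\Pi_1=\{x=0\}$ and $\Pi_2=\{y=0\}$. By Proposition \ref{prop:W} (3), $W\subset\mP^5$ is a terminal complete intersection of a quadric and a cubic. The quadric is bilinear in $x,y$ and has rank greater than 4. So we may write
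\[
W=\{q=f_{21}+f_{12}=0\},\qquad q=\textstyle\sum x_iy_i,
\]
where $f_{ab}$ has bidegree $(a,b)$. Neither $f_{21}$ nor $f_{12}$ is a multiple of $q$, since $W$ is not singular along a plane. They have no common factor in the factorial ring $\mC[x,y]/(q)$, since $W$ is integral. So they define a curve $\hC$ in $B_6=\{q=0\}\subset\mP^2_x\times\mP^2_y$. It has bidegree $(7,7)$, and $\omega_{\hC}=\sO(1,1)|_{\hC}$. Its Koszul resolution is the sequence required in Proposition \ref{prop:dual}, with $m=0$. It remains to show that $\hC$ is reduced and to find its components.

The blow-up of the quadric 4-fold along $\Pi_1\cup\Pi_2$ is the $\mP^1$-bundle over $B_6$ formed by the points $[sx,ty]$. The strict transform of $W$ is $\widetilde W=\{sf_{21}+tf_{12}=0\}$, the blow-up of $B_6$ along $\hC$. The morphism $\widetilde W\to W$ has fibers of dimension at most one. It is an isomorphism over the smooth locus of $W$, where the planes are Cartier divisors. So it is small, and the hypersurface $\widetilde W$ is normal and terminal.

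A small $\mQ$-factorialization $V$ of $\widetilde W$ is connected to $Z$ by flops, and hence is smooth. Lemma \ref{lem:curve} applies to $V\to B_6$. The sections of $\sI(-K_S)$ are spanned by the $x_if_{12}$ and $y_jf_{21}$, so the curve of that lemma is $\hC$. Thus $\hC$ is reduced, with $\rho(V)-2=N-1$ smooth components.

The 3-folds $V$ and $Z'$ are isomorphic in codimension one over $\mP^2_x$. Let $B$ be a component of $\hC$. Its image $\overline B\subset\mP^2_x$ is a curve, since $\eta$ contracts no divisor to a point. At least two prime divisors lie over $\overline B$, namely $D_B$ and the strict transform of the preimage of $\overline B$ in $B_6$. By Proposition \ref{prop:W} (2), this happens on $Z'$ only over the $N-1$ plane curves given by $C$, the $\ell_j$ and $\Gamma$. Over each of these there are exactly two divisors, both with irreducible general fibers. So $B\mapsto\overline B$ is a bijection onto these $N-1$ curves, and $B\to\overline B$ is birational. This gives the isomorphism types and the first degrees of the components.

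Finally let $N=3$, and let $B$ be the rational component. The image of $D_B$ in $W$ meets $\Pi_2$ along a curve. The exceptional divisor $D\subset Z'$ over $C$ in No.~1.2, or over $\ell_1$ in No.~1.3, is disjoint from $E_2$. So $D\ne D_B$, and $D+D_B\sim 3H$ or $H$ respectively. We have $(-K)^2H=5$, and $(-K)^2D=11$ or $1$ respectively. Hence $(-K)^2D_B=4$ in both cases. By \eqref{eq:deg}, $B$ has total degree 4. This gives the rest of the data, and Remark \ref{rem:J} gives $J(X)$.
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 5}}

\begin{prop}\label{prop:g5}
In No.~1.4--1.8, $\sF\simeq\sO(-1)^{\oplus3}$.
\end{prop}

\begin{proof}
The curve $R$ consists of at most two lines, or of a plane cubic and at most one line. So $H^1(\sO_R(k))=0$ for $k\ge2$. A line contributes at most 3 to $\chi(\sO_R(2))$, and the cubic at most 6. Since $\chi(\sO_{\hC}(2))=10$, the sequence \eqref{eq:R} gives
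\[
\chi(L_2)\ge10,\ 4,\ 7,\ 1,\ 4\qquad\text{for}\qquad g(C)=9,\ 3,\ 5,\ 0,\ 1
\]
in the five classes. Thus $\deg L_2\ge 2g(C)-1$, and $H^1(\sO_{\hC}(k))=0$ for $k\ge2$.

By \eqref{eq:F1}, $\sF(-1)$ is acyclic. The sheaf $\sI(2)$ has $h^0=h^2=h^3=\chi=0$, so it is acyclic, and hence so is $\sF(-2)$. Thus $\sF$ is right orthogonal to $\sO,\sO(1),\sO(2)$. By Beilinson's theorem \cite{Be}, it is a sum of copies of $\sO(-1)$.
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 6}}

\begin{prop}\label{prop:g6}
In No.~1.10 and 1.11, $\sF\simeq\sU\oplus\sO(-1)$.
\end{prop}

\begin{proof}
Here $R$ is empty or a line, and $\chi(\sO_{\hC}(1))=4$. So $(g(C),\deg L_1)=(6,9)$ or $(3,4)$. It follows that $h^1(\sO_{\hC}(1))\le1$ and $h^1(\sO_{\hC}(2))=0$. By \eqref{eq:F1}, $\sF(-1)$ is acyclic.

Since $\chi(\sI(1))=1$ and $h^0(\sI(1))=0$, the only cohomology of $\sI(1)$ is $H^2\simeq\mC$. So the only cohomology of $\sF(-2)$ is $H^3\simeq\mC$. By Serre duality there is a map $u\colon\sF\to\sO(-1)$ which induces an isomorphism $H^3(\sF(-2))\to H^3(\sO(-3))$. The cone of $u$ is then right orthogonal to $\sO,\sO(1),\sO(2)$.

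The collection $(\sU,\sO,\sO(1),\sO(2))$ on $Q^3$ is full and exceptional \cite{Ka}. Hence the kernel and the cokernel of $u$ are sums of copies of $\sU$. Comparing ranks, we obtain $0\to\sU\to\sF\to\sO(-1)\to0$. This splits since $H^1(\sU(1))=0$.
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 7}}

In No.~1.12, $X'\subset\mP^5$ is a smooth intersection of two quadrics. The elliptic quintic $C$ lies in exactly one hyperplane, since $h^0(Y',E_1)=1$. Let $U$ be a 5-dimensional vector space with a fixed volume form. By \cite[Sect.~2.2]{SZ}, we have $C=\mathrm G(2,U)\cap\mP(A)$ for a 5-dimensional subspace $A\subset\wedge^2U$, and $C'=\mathrm G(2,U^*)\cap\mP(A^\perp)$ is a smooth quintic curve isomorphic to $C$. We write $\mP^5=\mP(\mC\oplus A)$.

The dual spinor tenfolds are given by the following equations \cite{Mu}:
\begin{align*}
\OG^+&=\{[t,\omega,\xi]\in\mP(\mC\oplus\wedge^2U\oplus U^*)\mid t\xi=\tfrac12\,\omega\wedge\omega,\ \omega(\xi,\cdot)=0\},\\
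\OG^-&=\{[s,\alpha,v]\in\mP(\mC\oplus\wedge^2U^*\oplus U)\mid sv=\tfrac12\,\alpha\wedge\alpha,\ \alpha(v,\cdot)=0\}.
\end{align*}
To $\lambda=(s,\alpha,v)$ we attach the quadratic form
\[
q_\lambda(t,\omega)=st^2+t\,\alpha(\omega)+\tfrac12\,v\wedge\omega\wedge\omega\qquad\text{on }\mC\oplus A.
\]
The map $\lambda\mapsto q_\lambda$ is a surjection onto the space of quadrics through $C$, with kernel $A^\perp$. Let $\Lambda$ be the preimage of the pencil defining $X'$. Then $\dim\Lambda=7$. Since $X'$ is smooth, every member of the pencil has rank at least 5 and is smooth along $C$. In particular it has $v\ne0$.

\begin{prop}\label{prop:g7}
$W=\OG^+\cap\mP(\Lambda^\perp)$. The scheme $\hC=\OG^-\cap\mP(\Lambda)$ is a reduced canonical curve. It is the union of $C'$ and a curve of degree $7$ isomorphic to $\Gamma$.
\end{prop}

\begin{proof}
On $\OG^+\cap\mP(\Lambda^\perp)$ we have $\omega\in A$. The part $t\ne0$ is $X'\setminus\mP(A)$, embedded by $(t^2,t\omega,\frac12\omega\wedge\omega)$. These are the quadrics through $C$, so the closure of this part is $W$.

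The part $t=\omega=0$ is a plane. The rest of the part $t=0$ maps to $C$. Let $p=[\omega_p]\in C$ correspond to $U_p\subset U$. The fiber over $p$ lies in the $\mP^3$ of points $[0,c\,\omega_p,\xi]$ with $\xi\in U_p^\perp$, where the pencil imposes two equations $c\,\alpha(\omega_p)+\xi(v)=0$. These are independent, because $\alpha(\omega_p)=0$ and $v\in U_p$ would make $q_\lambda$ singular at $p$. So the part $t=0$ has dimension 2. The linear section is thus irreducible of the expected dimension. It is Cohen--Macaulay and generically reduced, so it equals $W$.

Now $\hC\cap\mP(A^\perp)=C'$, and $\lambda\mapsto q_\lambda$ maps $\hC\setminus C'$ to the pencil. Fix a member $q$ of the pencil. This fixes $s$, $v$ and $\alpha|_A$. The space $G_v=\wedge^2(U/\mC v)$ carries the nondegenerate quadratic form $\pi_v(\omega)=\frac12v\wedge\omega\wedge\omega$. The equations of $\OG^-$ say that $\alpha$ is the polar form of a vector $a\in G_v$ with $\pi_v(a)=s$. Equivalently, $q(t,\omega)=\pi_v(\omega+ta)$. So the fiber over $[q]$ is the scheme of extensions of the natural map $A\to G_v$ to a linear map
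\[
(\mC\oplus A,q)\to(G_v,\pi_v)
\]
which preserves the quadratic forms.

We show that this fiber is finite. A nonzero element of $\ker(A\to G_v)$ is decomposable, so it is a point of $C$. If an extension existed, $q$ would be singular there. Hence we may assume that $A\subset G_v$. Then $a$ runs over an affine line $a_0+\mC a_1$, where $a_1$ is orthogonal to $A$, subject to $\pi_v(a)=s$. If this equation held identically, then $a_1$ would be isotropic and orthogonal to the image of $\mC\oplus A$. This would give $\rank q\le4$, which is impossible.

For general $q$, both $q$ and $q|_A$ are nondegenerate. Indeed, write the pencil as $\sum(\tau-\tau_i)z_i^2$ with distinct $\tau_i$, and $A$ as $\sum h_iz_i=0$. Then $\sum h_i^2/(\tau-\tau_i)$ is not identically zero. For such $q$ the fiber consists of two reduced points. They are isometries which differ by a reflection, so their determinants are opposite. Since $\pi_v$ is split over $\mC(\tau)$, the generic fiber is the spectrum of $\mC(\tau)(\sqrt{\det q})=\mC(\Gamma)$.

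Thus $\hC$ has the expected dimension one. It is a locally complete intersection, canonically embedded with degree 12 and arithmetic genus 7. Its components are $C'$ and a curve $\Gamma'$ of multiplicity one which is birational to $\Gamma$. Since $\deg\Gamma'\ge4$, the multiplicity of $C'$ is one. So $\hC$ is reduced and $\deg\Gamma'=7$. By adjunction, $C'\cap\Gamma'$ has length $\deg\omega_{\hC}|_{C'}=5$. Then $7=1+p_a(\Gamma')+5-1$, so $p_a(\Gamma')=2$ and $\Gamma'\simeq\Gamma$.
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 8}}

\begin{prop}\label{prop:g8}
In No.~1.13 and 1.14, $\sF\simeq\sQ^*$.
\end{prop}

\begin{proof}
Here $R$ is empty or a line, and $\chi(\sO_{\hC}(1))=6$. So $(g(C),\deg L_1)=(2,7)$ or $(0,3)$, and $H^1(\sO_{\hC}(1))=0$. By \eqref{eq:F1}, $\sF(-1)$ is acyclic. The collection $(\sU,\sQ^*,\sO,\sO(1))$ on $B_5$ is full and strongly exceptional \cite{Or}. Hence $\sF\in\langle\sU,\sQ^*\rangle$. The rank and $c_1$ show that $\sF$ has the class of $\sQ^*$ in the Grothendieck group.

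A nonzero direct summand of $\sF\subset\sO^{\oplus3}$ has $c_1\le0$. If $c_1=0$ it is trivial, which contradicts $H^0(\sF)=0$. Since $c_1(\sF)=-1$, the bundle $\sF$ is indecomposable.

The category $\langle\sU,\sQ^*\rangle$ is the derived category of a Kronecker quiver. So each of its indecomposable objects is a shift of a two-term complex $\sU^{\oplus a}\to(\sQ^*)^{\oplus b}$. The class of $\sF$ forces $a=0$ and $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertions (1)--(3) follow from Remark \ref{rem:J}, Subsection \ref{subsec:kernel}, and Propositions \ref{prop:dual}, \ref{prop:g4}, \ref{prop:g5}, \ref{prop:g6}, \ref{prop:g7} and \ref{prop:g8}. By (2) and (3), $\Lambda$ determines $W$. So (4) follows from Proposition \ref{prop:W} (4).
\end{proof}

\section{\textbf{Reconstruction}}

\subsection{From the linear section to the 3-fold}

\begin{lem}\label{lem:unproj}
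Let $V$ be a smooth projective $3$-fold with $-K_V$ free and big, whose morphism to the anticanonical model $W$ is small. Let $E_1,\dots,E_N$ be prime divisors which form a basis of $\Pic V$ together with $K_V$. Assume that $(-K_V)^2E_i=1$, and $K_VE_iE_j=0$ for $i\ne j$. Then, after flops, $V$ is the blow-up of a prime $\mQ$-Fano $3$-fold at its $N$ singular points. These are of type $1/2(1,1,1)$, and the $E_i$ are the exceptional divisors.
\end{lem}

\begin{proof}
The image $\Pi_i\subset W$ of $E_i$ is finite and birational over a plane, so it is a plane. The $\Pi_i$ meet pairwise in finite sets, since their general hyperplane sections are disjoint. After flops we obtain $\varphi\colon Z\to W$ such that $E=\sum E_i$ is $\varphi$-nef. The fibers of $\varphi$ have dimension at most one and $R^1\varphi_*\sO_Z=0$. Under these conditions a $\varphi$-nef line bundle is $\varphi$-generated \cite[Sect.~3.4]{VdB}. So $\omega_E=\sO_E(K_Z+E)$ is $\varphi$-generated.

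Let $\nu\colon\widetilde E\to E$ be the disjoint union of resolutions of the $E_i$. A local section of $\varphi_*\omega_E$ gives a regular 2-form on each $\Pi_i$ outside a finite set. This form extends over the finite set and pulls back to $\widetilde E$. Since such sections generate $\omega_E$, the inclusion $\nu_*\omega_{\widetilde E}\subset\omega_E$ is an equality. Hence the conductor of $E$ is trivial, so the $E_i$ are normal and disjoint. Moreover $\omega_{E_i}$ is the pull-back of $\omega_{\Pi_i}$. As $\Pi_i$ is smooth, $E_i\to\Pi_i$ is an isomorphism. So $E_i\simeq\mP^2$, with normal bundle $\sO(-2)$.

The divisor $-2K_Z+E$ is nef and big, and is trivial on $E$. It is positive on every curve not in $E$, since $K_Z$ and the $E_i$ span $\Pic Z$. By the base point free theorem, it defines a morphism $Z\to X$ which contracts exactly the $E_i$. Then $-K_X$ is ample and generates $\Cl X$.
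\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
\textit{Injectivity.} A marked $X$ determines $\hC\subset S$ up to the automorphisms of $S$ which act trivially on $\Pic S$. These automorphisms lift to $\sE$. By Proposition \ref{prop:dual}, the $\mathbf G$-orbit of $\Lambda$ is therefore well defined. The surface $T_i$ is the divisor of the map $\sO(H_i)\to\sI(-K_S)\subset\sO(-K_S)$ in \eqref{eq:univ}. On the model $\mu\colon V\to S$ used to define $\hC$, the divisor $\mu^*T_i-\sum D_B$ is the unique member $E_i$ of $|-K_V-H_i|$. This is a prime divisor, so $\Lambda$ is admissible. Conversely, $\Lambda$ determines $W$ and the divisors $-K-H_i$ on it. By Proposition \ref{prop:W} (4), it determines the marked $X$.

\smallskip
\textit{Surjectivity.} Let $\Lambda$ be admissible. The fibers of $\mP(\sE^\perp)_\Lambda\to S$ are linear spaces, and by (A1) no component is contracted. So this morphism is an isomorphism onto a curve $\hC$, along which $\Lambda\otimes\sO\to\sE^*$ drops rank by exactly one. Since $c_1(\sE^*)=-K_S$, the Hilbert--Burch theorem gives \eqref{eq:univ}. It follows that $\hC$ is a locally complete intersection with $\omega_{\hC}=\psi^*\sO(1)$.

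As $\hC$ has multiplicity at most 3 at each point, it lies locally on a smooth surface. Its ideal is then $(z,a_1\cdots a_k)$, where the $(z,a_j)$ define the branches. Blowing up $(z,a_1)$ turns this ideal into the ideal of the exceptional divisor times the ideal of the remaining branches. Let $\mu\colon V\to S$ be the successive blow-up of the components. Then $V$ is smooth and $\sI\cdot\sO_V=\sO_V(-K_{V/S})$. By \eqref{eq:univ}, $|-K_V|$ is free. Formula \eqref{eq:deg} holds with the same proof.

We define $N$ prime divisors on $V$. By (A2), the strict transform $E_i$ of $T_i$ has class $-K_V-H_i$. The others are:
\begin{itemize}
\item for $g\ge5$, the divisor $D_\ell$ over each line $\ell\subset\hC$;
\item in No.~1.5 and 1.7, the strict transform $H_1-D_\Gamma$ of the plane of the cubic $\Gamma\subset\hC$;
\item in No.~1.2 and 1.3, the strict transform $H_i-D_B$ of the member of $|H_i|$ through the rational component $B$, where $i$ is chosen with $H_i\cdot B=1$.
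\end{itemize}
In the last two cases the surface contains no other component of $\hC$, by the degree of its intersection with $T_1$. These $N$ divisors and $K_V$ form a basis of $\Pic V$.

We compute on a general member $F\in|-K_V|$, with $h=-K_V|_F$. It contains no curve contracted by $\mu$, so $D_B$ cuts out a copy of $B$ on it. By adjunction and \eqref{eq:deg},
\[
h\cdot B=-K_S\cdot B-\deg\omega_{\hC}|_B,\qquad
\sum_{B'\ne B}B\cdot B'=\deg\omega_{\hC}|_B-2g(B)+2 .
\]
Also $h\cdot H_i=(-K_S)^2H_i-H_i\cdot\hC=2g-3$, and then $h^2=2g-2$. By Table 1, each of the $N$ divisors has $h$-degree one.

They are also pairwise orthogonal on $F$. For $g\ge5$ we have $(h-H_1)\cdot\ell=1-1=0$ and $(h-H_1)\cdot(H_1-\Gamma)=1-4+3=0$. The second formula above, applied to all three components, gives $\ell\cdot\Gamma=1$ in No.~1.7 and $\ell_1\cdot\ell_2=0$ in No.~1.8. For $g=4$ we have $H_i^2=2$ and $H_1\cdot H_2=4$. So $(h-H_1)\cdot(h-H_2)=0$, and the third divisor has degree one with respect to each of $h,H_1,H_2$.

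A $K$-trivial curve on $V$ lies in a divisor $E_i=-K_V-H_i$ or is contracted by $\mu$. There are finitely many of either kind. So Lemma \ref{lem:unproj} applies, and gives a prime $X$ of genus $g$ with $N$ singular points.

By \cite{T1}, a link with $g\ge4$ which is not in Table 1 ends with a conic bundle. This is defined by $|-K_Y-E_1|$ with $g=4$, or by $|-K_Y-2E_1|$ with $g=8$ and $N=1$. Neither case occurs here. For $g=4$, the divisor $E_2$ dominates the plane defined by $H_1$, so $-K_Y-E_1$ is big. For the same reason $E_2$ does not lie over a flipped curve, so $(P_1,P_2)$ is a marking. For $g=8$, the divisor $-K_V-2E_1$ is $\mu$-exceptional. Thus $(X,P_1)$ is in Table 1.

Our construction for this $X$ returns $\hC\subset S$. Indeed, the map to $S$ is given by the systems $|-K-E_i|=|H_i|$, and $\hC$ is the union of the centers of its exceptional divisors. The rows of Table 1 are distinguished by $(S,\hC)$, so $X$ lies in the given class. By the uniqueness of \eqref{eq:univ}, it is mapped to the orbit of $\Lambda$.
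\end{proof}

\begin{rem}\label{rem:smooth}
If $\hC$ is smooth, then (A1) implies (A2). Indeed, \eqref{eq:univ} gives $h^0(\sI(-K_S-H_i))=1$, and every nonzero effective divisor on $S$ moves. So $T_i$ is integral. If $T_i$ were singular along $\hC$, then $-K_V-H_i-D_{\hC}$ would be effective. This is impossible, since $(-K_V)^2(-K_V-H_i)=1$, while $(-K_V)^2D_{\hC}\ge12$ by \eqref{eq:deg}.
\end{rem}

\subsection{Curves of genus 8 and 9}

The following argument is modeled on the study of genus 8 curves by Mukai and Ide \cite{MI}.

\begin{lem}\label{lem:net}
Let $C$ be a smooth non-hyperelliptic curve of genus $8$ or $9$. Let $x,x'\colon C\to\mP^2$ be morphisms defined by line bundles $\alpha,\alpha'$ of degree $7$, with all fibers of length at most $2$. Then $\alpha'\simeq\alpha$ or $\alpha\otimes\alpha'\simeq\omega_C$.
\end{lem}

\begin{proof}
Both morphisms are birational onto septics. Assume that $\alpha\otimes\alpha'\not\simeq\omega_C$. By Riemann--Roch, $h^0(\alpha\otimes\alpha')\le7$. So there are two independent relations $l(x)\cdot x'=m(x)\cdot x'=0$ on $C$, where $l$ and $m$ are vectors of linear forms.

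If the vector product $l\times m$ were zero, then $l$ and $m$ would be multiples of one constant vector, and $x'(C)$ would lie in a line. So $l\times m\ne0$. Its entries are conics, so they do not all vanish on the septic, and $x'=(l\times m)(x)$.

If the three conics have a common factor, then $x'$ is linear in $x$ and $\alpha'\simeq\alpha$. Otherwise their base scheme has length 3, so its preimage in $C$ has length at most 6. Then $\deg\alpha'\ge14-6=8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Torelli}]
In both classes $\hC\simeq C$ is non-hyperelliptic and $J(X)=J(C)$. By the Torelli theorem for curves, $J(X)$ determines $C$. The embedding $C\subset S$ determines $W$, and hence $X$. So it suffices to show that this embedding is unique up to automorphisms of $S$.

In No.~1.1, a fiber of either projection $C\to\mP^2$ is cut from a line by equations of degrees 1 and 2. So it has length at most 2. By Lemma \ref{lem:net}, the unordered pair $\{\sO_C(1,0),\sO_C(0,1)\}$ is determined by $C$. The Koszul resolution shows that both nets are complete. So $C\subset\mP^2\times\mP^2$ is determined up to automorphisms, including the exchange of the factors. Since $C$ spans $\mP^7$, the only divisor of type $(1,1)$ through $C$ is $B_6$.

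In No.~1.4, the proof of Proposition \ref{prop:dual} presents $\Lambda$ as a subspace of codimension 3 in $M=\mC^3\otimes\mC^4$. A section $\lambda\in\Lambda$ vanishes at $[y]\in\mP^3$ if and only if $\lambda=x\otimes y$ for some $x$, and its $\sB$-component vanishes at $y$. So $C\subset\mP^2\times\mP^3$ is cut out by three forms of bidegree $(1,1)$ and one of bidegree $(1,2)$, as in \cite[Prop.~4.4]{T3}, and $\omega_C=\sO_C(1,1)$. A fiber of $C\to\mP^2$ is a finite intersection of a linear space with a quadric, so it has length at most 2. The line bundle $\sO_C(1,0)$ has degree 7, and by Lemma \ref{lem:net} it is determined by $C$. Hence so is $\sO_C(0,1)$. Finally, $C\subset\mP^3$ is linearly normal by \eqref{eq:F} and Proposition \ref{prop:g5}. So the embedding is unique.
\end{proof}

\begin{thebibliography}{VdB}
\bibitem[ABR]{ABR} S.~Alt{\i}nok, G.~Brown and M.~Reid, \textit{Fano 3-folds, K3 surfaces and graded rings}, arXiv:math/0202092.
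\bibitem[Be]{Be} A.~Beilinson, \textit{Coherent sheaves on $\mP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).
\bibitem[Do]{Do} R.~Donagi, \textit{Group law on the intersection of two quadrics}, Ann. Scuola Norm. Sup. Pisa (4) 7 (1980).
\bibitem[IM]{IM} A.~Iliev and D.~Markushevich, \textit{Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7}, arXiv:math/0209094.
\bibitem[Ka]{Ka} M.~Kapranov, \textit{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem[Ko]{Ko} J.~Koll\'ar, \textit{Flops}, Nagoya Math. J. 113 (1989).
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \textit{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[Ku]{Ku} A.~Kuznetsov, \textit{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).
\bibitem[Mo]{Mo} S.~Mori, \textit{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).
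\bibitem[Mu]{Mu} S.~Mukai, \textit{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995).
\bibitem[MI]{MI} S.~Mukai and M.~Ide, \textit{Canonical curves of genus eight}, Proc. Japan Acad. Ser. A 79 (2003).
\bibitem[Or]{Or} D.~Orlov, \textit{Exceptional set of vector bundles on the variety $V_5$}, Moscow Univ. Math. Bull. 46 (1991).
\bibitem[SZ]{SZ} E.~Shinder and Z.~Zhang, \textit{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, arXiv:1907.01335.
\bibitem[T1]{T1} H.~Takagi, \textit{On classification of $\mQ$-Fano 3-folds of Gorenstein index 2. I, II}, Nagoya Math. J. 167 (2002), 117--155, 157--216. Preliminary version: arXiv:math/9905068.
\bibitem[T2]{T2} H.~Takagi, \textit{Classification of $\mQ$-Fano 3-folds of Gorenstein index 2 via key varieties constructed from projective bundles}, companion paper to \cite{T3}.
\bibitem[T3]{T3} H.~Takagi, \textit{Duality related with key varieties of $\mQ$-Fano 3-folds. I}, arXiv preprint, November 2022.
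\bibitem[T4]{T4} H.~Takagi, \textit{Towards a moduli theoretic characterization of a rational prime $\mQ$-Fano 3-fold of genus six with one $\frac12(1,1,1)$-singularity}, RIMS K\^oky\^uroku 1490.
\bibitem[VdB]{VdB} M.~Van den Bergh, \textit{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\end{thebibliography}

\end{document}
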